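\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MaxNCG}{\textsc{MaxNCG}\xspace}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ecc}{\operatorname{ecc}}

\title{Locality-based Network Creation Games:\\ a Short Proof via Empty Orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a network creation game with local knowledge, each of $n$ players buys
edges at price $\alpha$ and wants to be close to the others, but sees the
network only up to distance $k$. For the version in which players minimize
their eccentricity, Bil\`o, Gual\`a, Leucci and Proietti proved that the price
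of anarchy is $\Omega\big(n/(\alpha\,2^{(\log r+3)\log r})\big)$, where
$r=k/\lceil\alpha\rceil$, whenever $1<\alpha\le k\le 2^{\sqrt{\log n}-3}$.
We give a short proof of this theorem. It keeps their toroidal graph, but
derives its stability from one observation: a player who buys fewer than $2^d$
edges in $\Z^d$ leaves an orthant empty, and gains little along the diagonal
of that orthant. The proof works for every $n$, needs no upper limit on $k$,
and improves the bound by a factor of $r$ in the original range. We also
derive their companion upper bound from a single ball-growing inequality.
\end{abstract}

\section{Introduction}

A \emph{network creation game} (NCG) describes how a network is formed by its
own nodes. Each node is a player who pays for some of her incident edges, and
who may then use all the edges, whoever bought them. She therefore weighs a
\emph{building cost} against a \emph{usage cost}, which grows with her
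distance from the other players. The \emph{Price of Anarchy} (PoA) measures
the loss caused by this selfish process: it is the ratio between the social
cost of the worst equilibrium and the minimum social cost.

\paragraph{Previous work on NCGs.}
The model with a uniform edge price $\alpha$ is due to Fabrikant \emph{et
al.}~\cite{FLM03}. We study the variant \MaxNCG of Demaine \emph{et
al.}~\cite{DHM12}. Each player $v$ in a set $V$ of $n$ players selects a
strategy $\sigma_v\subseteq V\setminus\{v\}$ and buys an undirected edge to
each of its members. If $G$ is the resulting graph, her cost is
\begin{equation}\label{eq:cost}
 \alpha\,|\sigma_v|+\ecc_G(v),\qquad\text{where}\quad
 \ecc_G(v)=\max_{x\in V}\dist_G(v,x),
\end{equation}
and the social cost is the sum of the players' costs. When everybody knows
$G$, the PoA of Nash equilibria is $2^{O(\sqrt{\log n})}$, and it is constant
for $\alpha>129$~\cite{MS13}. The latter threshold was lowered to $19$
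in~\cite{W22}, while Schlegel~\cite{S26} recently showed that the former bound
has the right form at $\alpha=1$.

\paragraph{The local-knowledge model.}
Bil\`o, Gual\`a, Leucci and Proietti~\cite{BGLP16} restricted each player $v$
to her \emph{view} $H$, the subgraph induced by the vertices within distance
$k$ of $v$, for a given integer $k\ge1$. She does not know $n$, so any
connected network that gives her the same view is \emph{realizable} for her.
She may switch to any strategy $S\subseteq V(H)\setminus\{v\}$, and the switch
is \emph{improving} if it strictly lowers~\eqref{eq:cost} in every realizable
network. A connected network with no improving switch is a \emph{Local
Knowledge Equilibrium} (LKE). From now on, the PoA refers to LKEs. Other games
with bounded views are studied in~\cite{CL15,YY19}.

The main theorem of~\cite{BGLP16}, which concludes Section~3.1 of that paper,
says that local knowledge can be very costly. With $\ell=\lceil\alpha\rceil$
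and logarithms in base $2$, it states that
\begin{equation}\label{eq:main}
 \mathrm{PoA}=\Omega\bigg(
 \frac{n}{\alpha\cdot 2^{(\log\frac k\ell+3)\log\frac k\ell}}\bigg)
 \qquad\text{for } 1<\alpha\le k\le 2^{\sqrt{\log n}-3}.
\end{equation}
The equilibrium is a subdivided, high-dimensional version of the diagonal
torus of Alon \emph{et al.}~\cite{ADHL13}. Its analysis takes eight lemmas and
a corollary. These estimate distances in the torus and in an ``open'' copy of
it, build sets of mutually distant vertices for each kind of player, and
convert such sets into lower bounds on the number of edges to be bought. A
last calculation checks that the torus fits into $n$ vertices. We know of no
other proof of~\eqref{eq:main}.

\paragraph{Our results.}
We prove~\eqref{eq:main} with two short lemmas, using no earlier result. The
graph and the ownership of its edges are those of~\cite{BGLP16}, up to side
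lengths and some added leaves. What changes is the argument.

First, we need no sets of mutually distant vertices. Given a deviation, we
find an orthant that contains no endpoint of the new strategy, and we look at
one coordinate of one vertex on its diagonal. This handles every deviation
that does not reduce the number of bought edges, for every kind of player.
Second, we work in $\Z^d$ and fold into a torus only at the end, so distances
are never computed modulo the side lengths. Third, we observe
that~\eqref{eq:main} is trivial when the torus does not fit, which removes the
last calculation together with the upper limit on $k$.

For deviations that drop an edge we use the detour idea of~\cite{BGLP16}. The
count of orthants is the familiar reason why a $d$-cube cannot be covered by
fewer than $2^d$ smaller parallel cubes. Refuting a deviation through a single
target chosen in response to it is also the method of~\cite{S26}, on different
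graphs and with full knowledge.

For completeness we also reprove the upper bound of~\cite[Section~3.2]{BGLP16},
in a slightly stronger form. Like that paper, we follow the ball-growing and
girth arguments of~\cite{DHM12}, but one growth inequality replaces its three
estimates on the size of a view. Here we quote~\cite{MS13} for the equilibria
in which everybody sees the whole network.

\paragraph{Paper organization.}
Section~\ref{sec:prelim} collects some direct consequences of the definitions.
Section~\ref{sec:lower} proves the main theorem, Section~\ref{sec:upper}
proves the upper bound, and Section~\ref{sec:together} compares the two.
Section~\ref{sec:conclusions} mentions what remains open.

\section{Preliminary remarks}\label{sec:prelim}

As in~\cite{BGLP16}, we assume $\alpha>1$. All the constants hidden in the
asymptotic notation are absolute.

Suppose that a player $v$ with view $H$ switches from $\sigma_v$ to $S$, and
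let $H'$ be the graph obtained from $H$ by this switch. The \emph{gain} of the
switch is $g=\ecc_H(v)-\ecc_{H'}(v)$, with $g=-\infty$ if $H'$ is
disconnected.

\begin{proposition}\label{prop:view}
If $g\le\alpha(|S|-|\sigma_v|)$, then the switch is not improving.
\end{proposition}
\begin{proof}
The network $H$ is itself realizable, and in it the cost of $v$ does not
decrease.
\end{proof}

In a network with diameter $D$ every eccentricity lies between $D/2$ and $D$.
So, if $m$ edges are bought, the social cost lies between $nD/2$ and
$\alpha m+nD$. The minimum social cost is at least $\alpha(n-1)$, and at most
$3\alpha n$, as a star shows. Hence the ratio between the two is
\begin{equation}\label{eq:ratio}
 \text{at least }\ \frac{D}{6\alpha}\qquad\text{and}\qquad
 \text{at most }\ O\Big(\frac mn+\frac D\alpha\Big).
\end{equation}
Finally, a star whose center buys all the edges is an LKE, since the center
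needs all of them and any other player can gain at most $1<\alpha$. Thus the
PoA is always defined and at least $1$.

\section{Results for \MaxNCG}

\subsection{The lower bound for \MaxNCG}\label{sec:lower}

Informally, we tile $\Z^d$ with cubes of side $2\ell$ and draw the main
diagonals of each cube. The dimension is so large that no player can afford
one edge per orthant. With fewer edges she gains less than $\ell$, and by
dropping an edge she loses more than $\ell$.

Let $1<\alpha\le k$, and set
\[
 \ell=\lceil\alpha\rceil,\qquad r=k/\ell,\qquad R=2r+2,\qquad
 d=\lceil\log R\rceil .
\]
Then $2\le\ell\le k$, $R\ge4$ and $d\ge2$. Since $2\alpha\ge\ell$, we also have
\begin{equation}\label{eq:dim}
 \alpha(2^d-2)\ge 2\alpha r\ge k .
\end{equation}

We define an infinite graph $\Gamma$. The points of $(2\ell\Z)^d$ are its
\emph{centers}. For each center $c$ and each sign vector $s\in\{-1,1\}^d$, the
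graph contains the path
\[
 c,\ c+s,\ c+2s,\ \dots,\ c+\ell s,
\]
called a \emph{spoke}. Its last vertex is a \emph{corner}, and the vertices
$c+zs$ with $0<z<\ell$ are \emph{inner}. The inner vertex $c+zs$ buys the edge
to $c+(z+1)s$ and, if $z=1$, also the edge to $c$. Centers and corners are
called \emph{junctions}, and they buy nothing. In order to obtain any
prescribed number of players, we let each center carry any finite number of
\emph{leaves}. A leaf buys the edge to its center and is assigned the
coordinates of that center.

The graph $\Gamma$ is connected, as the centers of adjacent cubes share a
corner. Each edge changes each coordinate by at most $1$, and inner vertices
have degree $2$. From a junction $p$ there is one spoke in each direction $s$
(traversed backwards if $p$ is a corner), so the whole line $p+\Z s$ is a path
of $\Gamma$.

Fix a vertex $v$ of $\Gamma$ and a switch from $\sigma_v$ to $S$, with $H$,
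$H'$ and $g$ as in Section~\ref{sec:prelim}. The view $H$ is finite and
$\ecc_H(v)=k$. We write
\[
 \mathcal O(p,s)=\{x:\ s_i(x_i-p_i)>0\text{ for all }i\}
\]
for the open orthant with apex $p$ and direction $s$. For a fixed apex, these
$2^d$ orthants are pairwise disjoint.

\begin{lemma}\label{lem:orthant}
Let $p,\,p+s,\,p+2s,\dots$ be a path of $\Gamma$, and let
$z=\dist_\Gamma(v,p)<k$. If no vertex of $S$ lies in $\mathcal O(p,s)$, then
$g\le\max\{0,z-1\}$.
\end{lemma}
\begin{proof}
The path starts inside $H$ and eventually leaves it, so it has a vertex
$x=p+hs$ at distance exactly $k$ from $v$. By the triangle inequality,
$h\ge k-z$. Consider any path from $v$ to $x$ in $H'$. If its first edge is in
$\Gamma$, then so is the whole path, which has length at least $k$. Otherwise
it goes to some $w\in S$ and continues in $\Gamma$. As
$w\notin\mathcal O(p,s)$, some coordinate satisfies $s_i(x_i-w_i)\ge h$, so
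the length is at least $1+h\ge k-(z-1)$.
\end{proof}

\begin{lemma}\label{lem:stable}
Every switch in $\Gamma$ satisfies $g\le\alpha(|S|-|\sigma_v|)$.
\end{lemma}
\begin{proof}
Recall that $|\sigma_v|\le2$. If $|S|\ge2^d$, then $g<k\le\alpha(|S|-2)$
by~\eqref{eq:dim}. So assume $|S|<2^d$. Let $p$ be $v$ itself if $v$ is a
junction, and otherwise the center of her spoke or the center she is attached
to. Then $z=\dist_\Gamma(v,p)\le\ell-1$. One of the orthants with apex $p$
misses $S$, so Lemma~\ref{lem:orthant} gives
\begin{equation}\label{eq:gain}
 g\le\max\{0,z-1\}\le\ell-2<\alpha .
\end{equation}
This settles the case $|S|>|\sigma_v|$.

Let $|S|=|\sigma_v|$. If $z\le1$, then $g\le0$ by~\eqref{eq:gain}. If $z\ge2$,
then $v=p+zs$ is an inner vertex and $|S|=1$. Hence $S$ misses
$\mathcal O(v,s)$ or $\mathcal O(v,-s)$, and Lemma~\ref{lem:orthant} with apex
$v$ gives $g\le0$.

Finally, let $|S|<|\sigma_v|$. We may assume that $H'$ is connected. Then
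$v=p+zs$ is an inner vertex, $|S|=|\sigma_v|-1$, and $v$ has a single neighbor
in $H'$. This neighbor is within distance $k-g-1$ of both $v-ks$ and $v+ks$ in
$H-v$, so these two vertices are joined by a path of length at most
$2(k-g-1)$ in $\Gamma-v$. To avoid $v$, this path must leave the line
$v+\Z s$. It can do so only at a junction, along a spoke with direction
$s'\ne s$, which it then follows to the end. Choose $i$ with $s'_i=-s_i$. The
quantity $s_ix_i$ falls by $\ell$ along that spoke, yet it rises by $2k$ along
the whole path. The length is thus at least $2k+2\ell$, and so
$g<-\ell\le-\alpha$.
\end{proof}

It remains to make the graph finite.

\begin{theorem}\label{thm:lower}
Let $1<\alpha\le k$ and $\ell=\lceil\alpha\rceil$. For every $n$, the PoA of
\MaxNCG is
\[
 \Omega\bigg(\frac{n}{\alpha\cdot 2^{(\log\frac k\ell+3)\log\frac k\ell}}\bigg).
\]
\end{theorem}
\begin{proof}
Since $\log R=\log r+1+O(1/r)$ and $d\le\log R+1$, we have
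$R^d=O\big(2^{(\log r+3)\log r}\big)$. It is therefore enough to show that
$\mathrm{PoA}=\Omega\big(n/(\alpha R^d)\big)$. If $n<\ell R^d$, this follows
from $\mathrm{PoA}\ge1$. Otherwise, put
\[
 q=\lfloor r\rfloor+1\le \frac R2
 \qquad\text{and}\qquad
 Q=\Big\lfloor\frac{n}{2\ell R^{d-1}}\Big\rfloor\ge q .
\]
Take $\Gamma$ without leaves, and reduce its first $d-1$ coordinates modulo
$2\ell q$ and its last coordinate modulo $2\ell Q$. The result has $q^{d-1}Q$
centers, equally many corners, and $2^d(\ell-1)$ inner vertices per center.
This makes at most $2^d\ell\,q^{d-1}Q\le2\ell R^{d-1}Q\le n$ vertices. Attach
leaves to one center to get a graph $G$ with exactly $n$ vertices, and attach
the same number of leaves to every copy of that center in $\Gamma$.

The coordinates of two vertices in a view of $\Gamma$ differ by at most $2k$,
while each modulus is at least $2\ell q\ge2k+2$. So the reduction neither
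identifies two such vertices nor creates an edge between them. Hence every
view in $G$ is a copy of a view in $\Gamma$, with the same ownership. By
Lemma~\ref{lem:stable} and Proposition~\ref{prop:view}, $G$ is an LKE.

The last coordinate shows that the vertices $(0,\dots,0)$ and
$\ell Q\cdot(1,\dots,1)$ are at distance at least $\ell Q\ge n/(4R^{d-1})$ in
$G$. By~\eqref{eq:ratio},
\begin{equation}\label{eq:explicit}
 \mathrm{PoA}\ge\frac{n}{24\,\alpha R^{d-1}},
\end{equation}
which is more than we need.
\end{proof}

\begin{remark}
If $k\le2^{\sqrt{\log n}-3}$, as in~\eqref{eq:main}, then
$\ell R^d\le k(2k)^{\log k+2}\le2^{(\log k+3)^2}\le n$. So~\eqref{eq:explicit}
applies throughout that range, and the term $\log\frac k\ell+3$ can be
replaced there by $\log\frac k\ell+2$.
\end{remark}

\subsection{The upper bound for \MaxNCG}\label{sec:upper}

This section is independent of the previous one. Let $G$ be an LKE with
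$n\ge2$ vertices, $m$ edges and diameter $D$, and let $K$ be the minimum of $k$
and the radius of $G$. For a real number $t\le K$, let $N(t)$ be the minimum
number of vertices in a closed ball of radius $t$ in $G$. Every eccentricity
is at least $K$, so $N(t)\ge t$.

\begin{lemma}\label{lem:growth}
If $8\le t\le K/3.5$, then $N(3.5\,t)\ge\frac{t}{4\alpha}\,N(t)$.
\end{lemma}
\begin{proof}
Fix a vertex $v$ and let $h=\lfloor2.5\,t\rfloor$. Among the vertices at
distance $h$ from $v$, choose a maximal set $X$ with pairwise distances larger
than $2t$. Every vertex at distance $h$ from $v$ is joined to $X$ by a path of
length at most $2t$. This path lies in the view of $v$, because $h+t\le k$.

Suppose that $v$ adds edges to all of $X$, and consider any realizable
network. Her old eccentricity in it is at least $K$. The vertices at distance
at least $h$ come closer by at least $h-2t-1\ge t/4$, and the others are
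already within distance $h\le K-t$. So her eccentricity falls by at least
$t/4$. As the switch is not improving, $\alpha|X|\ge t/4$. The balls of radius
$t$ around the vertices of $X$ are disjoint and lie within distance $3.5\,t$
of $v$, which proves the claim.
\end{proof}

\begin{lemma}\label{lem:diam}
If $K\ge\alpha/2$, then $D=O\big(n/2^{0.27\lambda^2}\big)$, where
$\lambda=\log(K/\alpha)$.
\end{lemma}
\begin{proof}
If $K<8\alpha$, then $|\lambda|\le3$ and the claim is trivial. Otherwise, let
$t_j=8\alpha\cdot3.5^{\,j}$, and let $J=\lambda/\log3.5-O(1)$ be the largest
index with $t_J\le K$. By Lemma~\ref{lem:growth},
$N(t_{j+1})\ge3.5^{\,j}N(t_j)$ for $0\le j<J$. Since $1/(2\log3.5)>0.276$, we
obtain
\[
 N(K)\ge\alpha\cdot3.5^{\,J(J-1)/2}
 \ge\alpha\cdot2^{0.276\lambda^2-O(\lambda)}
 =\Omega\big(K\cdot2^{0.27\lambda^2}\big).
\]
Taking every $(2K+1)$-th vertex of a diametral path gives at least $D/(2K+1)$
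disjoint balls of radius $K$. Hence $D\le(2K+1)\,n/N(K)$.
\end{proof}

\begin{lemma}\label{lem:density}
No edge is bought twice, and $m=O(n^{1+2/\mu})$, where $\mu=\min\{\alpha,2k\}$.
\end{lemma}
\begin{proof}
An edge bought twice could be dropped by one of its buyers. A cycle of length
less than $\mu+2$ lies in the view of each of its vertices. The owner of one
of its edges could then drop that edge and save $\alpha$, while her distances
would grow by less than $\mu\le\alpha$ in every realizable network. So $G$ has
no cycle of length at most $2h$, where $h=\lceil\mu/2\rceil$. The usual Moore
argument now gives $m\le n(n^{1/h}+1)$: otherwise some subgraph would have
minimum degree larger than $n^{1/h}+1$, and a breadth-first search in it would
find more than $n$ vertices at depth $h$.
\end{proof}

We use one known result about the full-knowledge game~\cite{MS13}: the social
cost of every Nash equilibrium of \MaxNCG is at most $2^{O(\sqrt{\log n})}$
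times the optimum, and at most $O(1)$ times the optimum if $\alpha>129$. In
particular, this ratio is always $O(n^{2/\alpha})$.

\begin{theorem}\label{thm:upper}
The PoA of \MaxNCG is $O\big(n^{2/\min\{\alpha,2k\}}+\frac{n}{1+\alpha}\big)$.
If $\alpha\le k-1$, it is
\[
 O\bigg(n^{2/\alpha}+\frac{n\alpha}{k^2\cdot2^{\frac14\log^2\frac k\alpha}}\bigg).
\]
\end{theorem}
\begin{proof}
The first bound follows from~\eqref{eq:ratio}, Lemma~\ref{lem:density} and
$D<n$. Now let $\alpha\le k-1$. If $D<k$, then every player sees all of $G$
and knows that there is nothing else. Thus $G$ is a Nash equilibrium, and its
ratio is $O(n^{2/\alpha})$. If $D\ge k$, then $k/2\le K\le k$. Setting
$L=\log(k/\alpha)>0$, we have $L-1\le\lambda\le L$, whence
\[
 0.27\lambda^2\ge0.27(L^2-2L)\ge\tfrac14L^2+2L-O(1).
\]
Lemma~\ref{lem:diam} gives $D/\alpha=O\big(n\alpha/(k^2\,2^{L^2/4})\big)$, and
we conclude by~\eqref{eq:ratio} and Lemma~\ref{lem:density}.
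\end{proof}

\subsection{Putting the bounds together}\label{sec:together}

Theorem~\ref{thm:lower} contains~\eqref{eq:main}. Theorem~\ref{thm:upper}
contains the upper bound of~\cite{BGLP16}, which coincides with our first
bound for $\alpha\ge k-1$, and which for $\alpha\le k-1$ reads
\[
 O\bigg(n^{2/\alpha}+\min\Big\{\frac{n\alpha}{k^2},\
 \frac{nk}{\alpha\cdot2^{\frac14\log^2\frac k\alpha}}\Big\}\bigg).
\]
Indeed, the second term of our bound is at most each term of this minimum.
For $1<\alpha\le k-1$ and $L=\log(k/\alpha)$, the two theorems give
\[
 \Omega\Big(\frac n\alpha\cdot2^{-L^2-3L}\Big)\le\mathrm{PoA}\le
 O\Big(n^{2/\alpha}+\frac n\alpha\cdot2^{-L^2/4-2L}\Big).
\]

\section{Conclusions}\label{sec:conclusions}

The stability of the torus of~\cite{BGLP16} comes down to an empty orthant
when a player keeps or increases her number of edges, and to a backward spoke
when she decreases it. Two questions are not settled by these arguments. The
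first is the right coefficient of $L^2$ in the bounds above. The second is
whether the term $n^{2/\alpha}$ is needed when $\alpha$ is small and $k$ is
large.

\end{document}
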